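\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qed}{\hspace*{\fill}$\boxtimes$\medskip}
\newenvironment{proof}{\textsc{Proof. }}{\qed}

\begin{document}

\title{Algebraic numbers with partial quotients as large as their discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every odd $d\ge3$, and for $d=4$, we construct infinitely many real
algebraic numbers $\xi$ of degree $d$ with a partial quotient
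$a_n\gg H(\xi)^{2d-2}$ at an index $n\ll\log H(\xi)$. This is the size of
the discriminant of $\xi$, whereas a counting heuristic predicts at most
$H(\xi)^{d+1+\epsilon}$. We also construct cubic irrationals with
arbitrarily many partial quotients $\gg H(\xi)^4$. Assuming Vojta's
inequality, we show that the exponent $2d-2$ cannot be exceeded for
$d\le4$, nor by a one-parameter algebraic family in any degree. Under the
same assumption we determine, up to the boundary, all pairs $(u,v)$ with
$2<v<4$ such that $|\xi-\alpha|\gg H(\xi)^{-u}H(\alpha)^{-v}$ for all
quartic $\xi$ and rational $\alpha$.
\end{abstract}

{\footnotesize{\em Keywords}: algebraic numbers, continued fractions, Roth's
theorem, Pell's equation, Vojta's inequality

Math Subject Classification 2020: 11J68, 11J70, 11D59}

\section{Introduction}

Let $\xi$ be a real algebraic number of degree $d\ge3$. We write $H(\xi)$
and $\Delta(\xi)$ for the naive height and the discriminant of its minimal
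polynomial over $\ZZ$, $a_n$ for its partial quotients, and $||\cdot||$ for
the distance to the nearest integer. By Roth's theorem~\cite{roth},
$||q\xi||\ge c(\xi,\epsilon)q^{-1-\epsilon}$ for all $q\in\NN$. We are
interested in the dependence of the constant on $\xi$. For which $\tau$ can
the inequality
\begin{equation}\label{unif}
||q\xi||\gg_{d,\epsilon}\frac{1}{H(\xi)^{\tau+\epsilon}\,q^{1+\epsilon}}
\end{equation}
hold for all $\epsilon>0$, all $q$ and all $\xi$ of degree $d$?

There are two natural guesses. About $H^{d+1}$ numbers of degree $d$ have
height at most $H$. If their partial quotients behaved independently, the
least such $\tau$ would be $d+1$. On the other hand, the partial quotients
of a reduced quadratic irrational are controlled by its discriminant, and in
degree $d$ the discriminant can be as large as $H^{2d-2}$. The two exponents
agree only for $d=3$.

The cubic case was studied by Badziahin~\cite{bad22} by means of explicit
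continued fractions of cubic Laurent series. For every
$\tau<3+\frac{15\ln2}{24}\approx3.433$ he found $c>0$ and cubic irrationals
for which
\begin{equation}\label{badz}
||q\xi||<\big(H(\xi)^\tau q\,e^{c\sqrt{\ln q}}\big)^{-1}
\end{equation}
has arbitrarily many solutions. He also proposed a uniform version of Lang's
conjecture~\cite{lang}, namely $a_n\ll n^{1+\epsilon}H(\xi)^{\tau_0}$ with
$\tau_0\approx3.462+\epsilon$. His later paper~\cite{bad25} contains a
family built from Pell numbers with one partial quotient of order
$H(\xi)^4$, so that value of $\tau_0$ is too small. It also shows that the
abc conjecture gives~\eqref{unif} for cubics with $\tau=4$.

For $d\ge4$, the best examples that we know of come from the work of Bugeaud
and Dujella~\cite{bd} on root separation. Their polynomials have a factor of
degree $d$ and height $\asymp H$ with a root within $O(H^{-2d-1})$ of a
rational number of height $\asymp H^2$. This forces $\tau\ge2d-3$.

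Our main result is that the size of the discriminant is attained in all odd
degrees.

\begin{theorem}\label{th1}
Let $d\ge3$ be odd, or let $d=4$. There are infinitely many real algebraic
numbers $\xi$ of degree $d$ with $|\Delta(\xi)|\asymp H(\xi)^{2d-2}$ for
which the inequality
$$
||q\xi||\ll\frac{1}{H(\xi)^{2d-2}\,q}
$$
has a solution $q\ll H(\xi)^d$. Each of them has a partial quotient
$a_n\gg H(\xi)^{2d-2}$ with $n\ll\log H(\xi)$. The implied constants depend
only on $d$. In particular,~\eqref{unif} fails for every $\tau<2d-2$.
\end{theorem}

These numbers are explicit. For odd $d$ the construction combines a symmetry
of order $d-1$ with a unit of norm $-1$ in $\QQ(\sqrt2)$.

For cubic irrationals, such partial quotients can occur as many times as we
wish.

\begin{theorem}\label{th2}
There is a sequence of distinct real cubic irrationals $\xi_m$ with the
following property. For every $N\in\NN$ there is $C=C(N)$ such that, for all
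large $m$, the inequality
$$
||q\xi_m||\le\frac{C}{H(\xi_m)^4\,q}
$$
holds for at least $N$ denominators $q\le H(\xi_m)^C$ of convergents of
$\xi_m$.
\end{theorem}

It follows that Badziahin's result on~\eqref{badz} holds for every $\tau<4$
and every $c>0$. Under the abc conjecture, no larger exponent is possible
for $q\le H(\xi)^{O(1)}$.

Theorems~\ref{th1} and~\ref{th2} are unconditional. To see how sharp they
are, we use Vojta's inequality with truncated counting
functions~\cite{vojta}, which is stated in Section~\ref{sec_up}. Two proofs
of it were announced in December 2026~\cite{alpoge,openai}. As they are very
recent, we keep it as a hypothesis.

Regard $\PP^{d-2}$ as the space of non-constant $d$-tuples
$(x_1,\ldots,x_d)$ up to translations and dilations. If $\xi_1,\ldots,\xi_d$
are the conjugates of $\xi$ and $\alpha\in\QQ$, let
$P(\xi,\alpha)\in\PP^{d-2}$ be the point with $x_i=1/(\alpha-\xi_i)$.

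\begin{theorem}\label{th3}
Assume Vojta's inequality. Let $d\ge3$ and $\epsilon>0$. There is a proper
Zariski closed set $Z\subset\PP^{d-2}$ such that
\begin{equation}\label{upper}
|\xi-\alpha|\gg H(\xi)^{-(2d-2)-\epsilon}H(\alpha)^{-2-\epsilon}
\end{equation}
for all real $\xi$ of degree $d$ and $\alpha\in\QQ$ with
$P(\xi,\alpha)\notin Z$. The same holds for all pairs with $P(\xi,\alpha)$
on any given algebraic curve, with a constant that also depends on the
curve. For $d=3$ and $d=4$, inequality~\eqref{upper} holds for all pairs.
\end{theorem}

Badziahin~\cite{bad25} asked for the set $D_{d,1}$ of pairs $(u,v)$ such
that $|\xi-\alpha|\gg H(\xi)^{-u}H(\alpha)^{-v}$ for all real $\xi$ of
degree $d$ and all $\alpha\in\QQ$. He described the interior of $D_{3,1}$
under the abc conjecture. We obtain the next case.

\begin{corollary}\label{cor}
Let $2<v<4$. If $u<11-\frac52v$ then $(u,v)\notin D_{4,1}$. If
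$u>11-\frac52v$ and Vojta's inequality holds, then $(u,v)\in D_{4,1}$.
\end{corollary}

These results suggest the following form of the conjecture
from~\cite{bad22}.

\begin{conjecture}
For all real algebraic $\xi$ of degree $d\ge3$ and all $n\ge1$ one has
$a_n\ll_{d,\epsilon}n^{1+\epsilon}H(\xi)^{2d-2+\epsilon}$.
\end{conjecture}

By Theorem~\ref{th1}, the exponent $2d-2$ here cannot be lowered for odd $d$
or for $d=4$. We prove nothing about the factor $n^{1+\epsilon}$, and two
further gaps remain. Our construction does not cover even $d\ge6$. Also, for
$d\ge5$, Theorem~\ref{th3} does not cover the components of $Z$ of dimension
at least two.

Pell's equation has been used to produce extremal examples at least since
the work of Danilov~\cite{danilov} on Hall's conjecture; see also
Elkies~\cite{elkies}. The cubic family in~\cite{bad25} was our starting
point for Theorem~\ref{th1}.

\section{Binary forms twisted by quadratic units}

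Let $D\in\{2,3\}$, and denote the conjugation in $\QQ(\sqrt D)$ by a prime.
We write binary forms in $x,y$ in terms of
$$
z=x+\sqrt D\,y,\qquad z'=x-\sqrt D\,y,\qquad Y=z/z'.
$$
A form $\sum_i\gamma_iz^iz'^{\,e-i}$ with $\gamma_i\in\QQ(\sqrt D)$ has
rational coefficients in $x,y$ if and only if $\gamma_i'=\gamma_{e-i}$ for
all $i$. If moreover all $\gamma_i$ lie in $\ZZ[\sqrt D]$, then it has
integer coefficients. All three of our constructions have the following
shape.

\begin{lemma}\label{lem1}
Let $\eta\to+\infty$ run through a sequence of units of $\ZZ[\sqrt D]$. Let
$$
F(x,y)=\eta\,z'^{\,d}g(Y)
$$
be integer forms of degree $d$. Assume that the real polynomials $g=g_\eta$
have degree $d$ and a fixed leading coefficient $c\in\ZZ[\sqrt D]$, and that
they converge to a polynomial with simple roots, one of which is $0$. Then
for large $\eta$ the following hold.
\begin{enumerate}
\item Exactly one root $Y_1$ of $g$ tends to $0$. It is real, and
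$\xi:=\sqrt D\,\frac{Y_1+1}{Y_1-1}$ is a root of $F(x,1)$.
\item If $F$ is irreducible over $\QQ$, then $H(\xi)\asymp\eta$ and
$|\Delta(\xi)|\asymp\eta^{2d-2}$.
\item Let $w=p+\sqrt D\,q\ne0$ with $p,q\in\ZZ$, and suppose that
$Y_0:=w/w'$ tends to $0$. Then $|q|\asymp|w'|$ and
$|\xi-p/q|\asymp|Y_1-Y_0|\asymp|g(Y_0)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from the continuity of roots. The forms $F/\eta$
converge to a form with non-zero discriminant. Hence $F$ has height
$\asymp\eta$ and discriminant of absolute value $\asymp\eta^{2d-2}$. The
content of $F$ divides $F(\sqrt D,1)=\eta c(2\sqrt D)^d$ in $\ZZ[\sqrt D]$.
Since $\eta$ is a unit, the content is bounded, which gives the second
claim. For the third, note that $q=w'(Y_0-1)/(2\sqrt D)$ and
$p/q=\sqrt D\,\frac{Y_0+1}{Y_0-1}$, and that the other roots of $g$ stay
away from $0$.
\end{proof}

We will also use a standard fact. If $|\xi-p/q|\le1/(Aq^2)$ with $A>2$, then
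$p/q$ equals a convergent $p_n/q_n$ of $\xi$, with $a_{n+1}>A-2$ and
$n\ll\log(2|q|)$.

\section{Very good rational approximations in odd degrees}

Let $d\ge3$ be odd. In this section we write $d=n+1$ and $n=2k$. Take $D=2$
and $\beta=1+\sqrt2$, so that $\beta'=-1/\beta$. Let $\eta$ run through the
even powers of $\beta$, so that $\eta'=1/\eta$. Consider the integer forms
\begin{equation}\label{odd}
F(x,y)=\eta\,z\,(z^n+\beta z'^{\,n})+\eta'z'(z'^{\,n}+\beta'z^n).
\end{equation}
With $T:=-1/(\beta\eta^2)$ we have $F=\eta z'^{\,d}g(Y)$, where
\begin{equation}\label{godd}
g(Y)=Y(\beta+Y^n)-T(\beta-Y^n).
\end{equation}
As $\eta\to\infty$, the monic polynomial $g$ tends to $Y(\beta+Y^n)$.
Therefore Lemma~\ref{lem1} applies and provides $Y_1$ and $\xi$.

\begin{lemma}\label{lem2}
For all large $\eta$ the form~\eqref{odd} is irreducible over $\QQ$.
\end{lemma}

\begin{proof}
Suppose that $F$ is reducible. Since $\xi$ is a simple root, $F$ has a
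rational factor $G=\sum\gamma_iz^iz'^{\,e-i}$ of degree $e\ge1$ with
$G(\xi,1)\ne0$. Neither $z$ nor $z'$ divides $F$, so $\gamma_0\gamma_e\ne0$.
The roots of $\gamma(Y):=\sum\gamma_iY^i$ are roots of $g$ other than $Y_1$.
Their absolute values tend to $\beta^{1/n}$. They are algebraic integers,
because $g$ is monic over $\ZZ[\sqrt2]$.

It follows that the numbers $\gamma_i/\gamma_e$ are bounded elements of
$\ZZ[\sqrt2]$. Their conjugates are the numbers $\gamma_{e-i}/\gamma_0$. Up
to sign, these are the elementary symmetric functions of the reciprocals of
the roots of $\gamma$, so they are bounded too. Hence $\gamma/\gamma_e$
belongs to a finite set of polynomials which does not depend on $\eta$.

The polynomials $Y(\beta+Y^n)$ and $\beta-Y^n$ have no common zero. So a
given complex number is a root of~\eqref{godd} for at most one value of $T$.
Thus only finitely many $\eta$ are possible.
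\end{proof}

{\bf Proof of Theorem~\ref{th1} for odd $d$.} The equation $g(Y_1)=0$ can be
written as
$$
Y_1=T\phi(Y_1),\qquad\mbox{where}\quad\phi(Y):=\frac{\beta-Y^n}{\beta+Y^n}.
$$
Since $Y_1\to0$, we obtain successively $Y_1=O(|T|)$,
$Y_1=T(1+O(T^n))$ and $Y_1^n=T^n+O(T^{2n})$. Therefore the number
$Y_0:=T\phi(T)$ satisfies
\begin{equation}\label{close}
|Y_1-Y_0|\ll|T|^{2n+1}\asymp\eta^{-4n-2}.
\end{equation}

The main point is that $Y_0$ comes from a rational number of small height.
Put $\kappa:=\beta^k\eta^n$. Since $n=2k$ is even, $T^n=\kappa^{-2}$. Also
$\kappa'=(-1)^k/\kappa$. Define
$$
w:=\frac{(\sqrt2)^{k+1}}{\eta}\Big(\kappa-\frac1{\beta\kappa}\Big).
$$
As $\eta$, $\kappa$ and $\beta$ are units, $w=p+\sqrt2\,q$ with
$p,q\in\ZZ$. Its conjugate is
$$
w'=(-\sqrt2)^{k+1}\eta\,(-1)^k\Big(\frac1\kappa+\beta\kappa\Big)
=-(\sqrt2)^{k+1}\eta\Big(\beta\kappa+\frac1\kappa\Big).
$$
Consequently
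$$
\frac w{w'}=-\frac1{\beta\eta^2}\cdot
\frac{\beta-\kappa^{-2}}{\beta+\kappa^{-2}}=T\phi(T)=Y_0 .
$$

By Lemmata~\ref{lem1} and~\ref{lem2}, for large $\eta$ the number $\xi$ has
degree $d$, with $H(\xi)\asymp\eta$ and $|\Delta(\xi)|\asymp\eta^{2d-2}$.
Moreover $|q|\asymp|w'|\asymp\eta^{n+1}=\eta^d$. Now~\eqref{close} gives
$$
\Big|\xi-\frac pq\Big|\ll\eta^{-4n-2}\asymp\frac1{\eta^{2n}q^2}
\asymp\frac1{H(\xi)^{2d-2}q^2}.
$$
The claim on partial quotients follows from the fact recalled after
Lemma~\ref{lem1}.\qed

{\bf Remark.} Rational numbers correspond to elements $Y\in\QQ(\sqrt2)$ of
norm $1$. The first approximation $T$ to $Y_1$ has norm $-1$, so it is of no
use by itself. For even $n$, however, $\phi(T)$ also has norm $-1$, and the
product $T\phi(T)$ has norm $1$. This is where the parity of $d$ is needed.

\section{Quartic irrationals}\label{sec_q}

Again take $D=2$. Let $\mu$ run through the odd powers of $1+\sqrt2$, so
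that $\mu'=-1/\mu$. Consider the integer forms
\begin{equation}\label{quartic}
F(x,y)=2\mu^2z\,(z'^{\,3}+\sqrt2\,z^3)+3z^2z'^{\,2}
+2\mu^{-2}z'(z^3-\sqrt2\,z'^{\,3}).
\end{equation}
Define $p,q\in\ZZ$ by $w=p+\sqrt2\,q:=\sqrt2\,\mu-\mu^{-5}$. Then
$w'=\mu^5+\sqrt2/\mu$.

\begin{lemma}\label{lem3}
One has $F(p,q)=-81$.
\end{lemma}

\begin{proof}
Put $t:=-\mu^{-6}/\sqrt2$, $A:=1+t$ and $B:=1-2t$. Then $w=\sqrt2\,\mu A$
and $w'=\mu^5B$. Substitution into~\eqref{quartic} gives
$$
F(p,q)=2\sqrt2\,\mu^{18}\big((A-B)B^3-3tA^2B^2+4t^2A^3(2A+B)\big).
$$
Here $A-B=3t$ and $2A+B=3$. By expanding, one checks that
$$
B^3-A^2B^2+4tA^3=27t^2 .
$$
Hence $F(p,q)=2\sqrt2\,\mu^{18}\cdot81t^3=-81$.
\end{proof}

For instance, $\mu=1+\sqrt2$ gives
$F=31x^4+64x^3y+180x^2y^2+256xy^3+28y^4$ and $(p,q)=(43,-28)$.

\medskip
{\bf Proof of Theorem~\ref{th1} for $d=4$.} Lemma~\ref{lem1} applies with
$\eta=\mu^2$, and the limit of $g$ is $2Y(1+\sqrt2\,Y^3)$. We have
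$Y_0=w/w'\to0$ and $|q|\asymp\mu^5$. By Lemma~\ref{lem3},
\begin{equation}\label{q22}
\Big|\xi-\frac pq\Big|\asymp|g(Y_0)|=\frac{81}{\mu^2w'^{\,4}}\asymp\mu^{-22}.
\end{equation}

Suppose that $F$ is reducible for infinitely many $\mu$. Then $F$ has a
non-constant factor $G$ in $\ZZ[x,y]$ with $G(\xi,1)\ne0$. Divide $G$ by its
height, which is at least $1$. Every limit point of the resulting forms
divides $z'^{\,3}+\sqrt2\,z^3$, so it does not vanish at
$(x,y)=(-\sqrt2,1)$. Since $p/q\to-\sqrt2$, we get $|G(p,q)|\gg|q|$. This is
impossible, because $G(p,q)$ divides $81$.

Thus for large $\mu$ the number $\xi$ is quartic, $H(\xi)\asymp\mu^2$ and
$|\Delta(\xi)|\asymp\mu^{12}$. By~\eqref{q22},
$|\xi-p/q|\asymp H(\xi)^{-6}q^{-2}$ with $|q|\asymp H(\xi)^{5/2}$.\qed

{\bf Remark.} The quadratic invariant of the form~\eqref{quartic} does not
depend on $\mu$. The integral points on elliptic curves which arise from
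Lemma~\ref{lem3} have the same shape as those in Elkies' family of large
integral points (see~\cite{elkies}), and the lemma is very likely a form of
his identity.

\section{Cubic irrationals with many large partial quotients}

In this section we prove Theorem~\ref{th2}. We start from a cubic Laurent
series and specialise it at integers where its discriminant has a very large
square factor. That factor is then removed by a M\"obius transformation.

Take $D=3$ and $\eta=(2+\sqrt3)^m$, so that $\eta'=1/\eta$. Put
$$
F(x,y)=\eta\,z\,(z^2-\sqrt3\,z'^{\,2})+\eta'z'(z'^{\,2}+\sqrt3\,z^2).
$$
Lemma~\ref{lem1} applies, and the limit of $g$ is $Y(Y^2-\sqrt3)$. Define
the integers
$$
f:=\eta^4+\eta^{-4},\qquad I:=3\sqrt3\,(\eta^4-\eta^{-4})-6 .
$$
Both are $\asymp\eta^4$. For $\theta\in\RR$ let $(x(\theta),y(\theta))$ be
the real vector with
\begin{equation}\label{moeb}
z=(\theta-1)\eta+\sqrt3\,\eta^{-3},\qquad
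z'=(\theta-1)\eta^{-1}-\sqrt3\,\eta^3 .
\end{equation}
It is the image of $(\theta,1)$ under an integer matrix $M$ with entries
$O(\eta^3)$ and $|\det M|=f/2$.

\begin{lemma}\label{lem4}
One has $F(x(\theta),y(\theta))=f\cdot(\theta^3-I\theta-16)$.
\end{lemma}

\begin{proof}
Put $X=\theta-1$. Then~\eqref{moeb} gives
\begin{multline*}
\eta z(z^2-\sqrt3z'^{\,2})=(\eta^4-\sqrt3)X^3
+(6\eta^4-3\eta^{-4}+3\sqrt3)X^2\\
+(9\eta^{-4}-3\sqrt3\eta^8+6\sqrt3)X+3\sqrt3\eta^{-8}-9\eta^4 .
\end{multline*}
We add the conjugate polynomial and use
$3\sqrt3(\eta^8-\eta^{-8})=f(I+6)$. The result is
$f\cdot(X^3+3X^2+(3-I)X-I-15)$, which equals $f\cdot(\theta^3-I\theta-16)$.
\end{proof}

{\bf Proof of Theorem~\ref{th2}.} Let $\psi\in\ZZ[[t]]$ be the convergent
power series with $t\psi^3-\psi-16=0$. Up to a change of variables, this is
the fourth series in the list of~\cite{bad22}. It is not a rational
function, because $t=(\psi+16)/\psi^3$ has degree $3$ in $\psi$.

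For large $m$, the number $\theta:=\psi(I^{-3})/I$ is a root of
$\theta^3-I\theta-16$, and $\theta\to0$. This polynomial is irreducible for
large $I$, since a rational root would divide $16$. By~\eqref{moeb},
$|y(\theta)|\asymp\eta^3$ and $z/z'\to0$. In view of Lemma~\ref{lem4}, the
cubic irrational $\xi_m:=x(\theta)/y(\theta)$ is the root of $F(x,1)$ from
Lemma~\ref{lem1}. Hence $H(\xi_m)\asymp\eta$. After passing to a
subsequence, the numbers $\xi_m$ are distinct.

By linear algebra, for each $j\ge0$ there are $A_j,B_j\in\ZZ[t]$ of degree
at most $j$ such that $B_j\ne0$ and $B_j\psi-A_j=O(t^{2j+1})$. The order of
$\psi-A_j/B_j$ at $0$ is finite and greater than $j$. So there are
infinitely many distinct functions among the $A_j/B_j$. We fix $N$ of them,
and let the implied constants depend on this choice. For each chosen $j$
define the integers
$$
P:=I^{3j}A_j(I^{-3}),\qquad Q:=I^{3j+1}B_j(I^{-3}).
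$$
For large $m$ we have $Q\ne0$, the $N$ fractions $P/Q$ are distinct, and
$$
|P|,|Q|\ll I^{3j+1},\qquad|Q\theta-P|\ll I^{-3j-3}.
$$

Let $(p,q)\ne(0,0)$ be the image of $(P,Q)$ under $M$. Then
$|q|\ll\eta^3I^{3j+1}$ and
$$
|q\xi_m-p|=\frac{|\det M|\cdot|Q\theta-P|}{|y(\theta)|}\ll\eta I^{-3j-3}.
$$
The right hand side tends to $0$, so $q\ne0$. Multiplying the two estimates,
we get
$$
|q|\cdot|q\xi_m-p|\ll\eta^4I^{-2}\asymp H(\xi_m)^{-4}.
$$
Since $M$ is invertible, the $N$ fractions $p/q$ are distinct. In lowest
terms they are convergents of $\xi_m$, and they still satisfy the last
inequality.\qed

\section{Upper bounds for partial quotients}\label{sec_up}

We first state the hypothesis of Theorem~\ref{th3}, which is Conjecture~2.3
in~\cite{vojta}. Heights denoted by $h$ are absolute and logarithmic.

\medskip
{\bf Vojta's inequality.} {\em Let $X$ be a smooth projective variety over a
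number field $k$. Let $E$ be a normal crossings divisor and $A$ an ample
divisor on $X$. For every $r\ge1$ and $\epsilon>0$ there is a proper Zariski
closed set $Z\subset X$ such that
$$
h_{K_X+E}(P)\le\frac1{[k(P):\QQ]}\Big(\log|\mathrm{disc}\,k(P)|
+\sum_{\mathfrak p}\log N\mathfrak p\Big)+\epsilon h_A(P)+O(1)
$$
for all algebraic points $P\notin Z$ with $[k(P):k]\le r$. The sum is over
the primes of $k(P)$ at which $P$ meets $E$ on a fixed integral model.}

\subsection{Curves in the configuration space}

Let $U\subset\PP^{d-2}$ be the complement of the hyperplanes $x_i=x_j$. The
next lemma is a case of the Milnor--Wood inequality~\cite{wood}. It is close
to the function field inequalities of Yamanoi~\cite{yamanoi}. We need the
exact constant, so we include a proof.

\begin{lemma}\label{lem5}
Let $C$ be a smooth complex projective curve of genus $g$. Let
$\pi:C\to\PP^{d-2}$ be a non-constant morphism whose image meets $U$. If $s$
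points of $C$ are mapped outside $U$, then
$\deg\pi^*\mathcal O(1)\le2g-2+s$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the full twist in the braid group $B_d$; it is central. We
use the twist number $\omega:B_d\to\RR$, also known as the fractional Dehn
twist coefficient. By~\cite{malyutin}, it is invariant under conjugation and
satisfies
$$
\omega(a^j)=j\omega(a),\qquad\omega(\zeta a)=\omega(a)+1,\qquad
|\omega(ab)-\omega(a)-\omega(b)|\le1
$$
for all $a,b\in B_d$ and $j\in\ZZ$. It vanishes on every braid that can be
written without one of the Artin generators. The first properties imply that
$|\omega|\le1$ on commutators.

Represent $\pi$ by rational functions $x_1=0,\ x_2=1,\ x_3,\ldots,x_d$. Let
$P_1,\ldots,P_s$ be the points mapped outside $U$. A non-constant $x_j$ has
a zero and a pole, so $s\ge2$. On the punctured curve the $x_j$ take
distinct finite values. They therefore define a homomorphism from its
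fundamental group to $B_d$.

Put $k_i:=-\min_j\mathrm{ord}_{P_i}x_j$. Then
$\delta:=\deg\pi^*\mathcal O(1)=\sum_ik_i$. If $t$ is a local parameter at
$P_i$, the functions $t^{k_i}x_j$ are holomorphic at $P_i$ and take at least
two different values there. Along a small loop around $P_i$ they stay in
small disjoint discs about those values. Up to conjugation, their braid thus
omits an Artin generator. Multiplication by $t^{-k_i}$ adds $-k_i$ full
twists. Hence a standard loop around $P_i$ is mapped to $\zeta^{-k_i}c_i$,
where $\omega(c_i)=0$.

The defining relation of the fundamental group now becomes
$$
[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_{s-1}=\zeta^\delta c_s^{-1}.
$$
On the right, $\omega$ equals $\delta$. The left hand side has $g+s-1$
factors, so there $\omega$ is at most $g+(g+s-2)$.
\end{proof}

Let $P\in U(\overline\QQ)$ have degree at most $d!$. We call $R\in\NN$ {\em
admissible} for $P$ if, outside the primes dividing $R$, the field $\QQ(P)$
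is unramified and all the ratios $(x_i-x_j)/(x_1-x_2)$, $i\ne j$, are units.

\begin{lemma}\label{lem6}
Assume Vojta's inequality and let $\epsilon>0$. There is a proper Zariski
closed set $Z\subset\PP^{d-2}$ such that
\begin{equation}\label{hR}
h(P)\le(1+\epsilon)\log R+O(1)
\end{equation}
whenever $P\notin Z$ and $R$ is admissible for $P$. The same holds for all
such $P$ on any given curve.
\end{lemma}

\begin{proof}
We first bound the main term of Vojta's inequality. Let $L$ be a number
field of bounded degree which is unramified outside $RR_0$, where $R_0$ is
fixed. Then
\begin{equation}\label{cond}
\log|\mathrm{disc}\,L|+\sum_{\mathfrak p\mid RR_0}\log N\mathfrak p
\le[L:\QQ]\log R+O(1).
\end{equation}
Indeed, a prime $\ell\mid R$ with $\ell>[L:\QQ]$ is tamely ramified. Its
contribution to the left hand side is
$\sum_{\mathfrak p\mid\ell}\big((e_{\mathfrak p}-1)f_{\mathfrak p}
+f_{\mathfrak p}\big)\log\ell=[L:\QQ]\log\ell$. The remaining primes
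contribute $O(1)$.

Let $E\subset\PP^{d-2}$ be the union of the $d$ hyperplanes
$x_1=x_2,\ x_2=x_3,\ldots,\ x_d=x_1$. They are in general position, and
$K+E$ is the class of a hyperplane. The point $P$ meets $E$ only at primes
dividing $R$. So Vojta's inequality and~\eqref{cond} give the first claim.

For the second claim, we may assume that the curve is irreducible, is
defined over $\overline\QQ$ and meets $U$. We may also ignore its finitely
many singular points. Let $\pi:C\to\PP^{d-2}$ be its normalisation, defined
over a number field $k$. Let $E$ be the reduced divisor of the points mapped
outside $U$.

The lift of $P$ to $C$ is defined over $k(P)$. Since $C\setminus E\to U$ is
finite, there is a fixed $R_0$ such that this lift meets $E$ only at primes
dividing $RR_0$. We may assume that $k$ is unramified outside $R_0$. By
Lemma~\ref{lem5},
$$
1\le\deg\pi^*\mathcal O(1)\le\deg(K_C+E).
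$$
In particular $K_C+E$ is ample, and
$h(P)\le(1+\epsilon)h_{K_C+E}(P)+O(1)$. Vojta's inequality on $C$
and~\eqref{cond} give $h_{K_C+E}(P)\le(1+\epsilon)\log R+O(1)$. As
$\epsilon$ is arbitrary,~\eqref{hR} follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{th3} and Corollary~\ref{cor}}

Let $F=a\prod_i(x-\xi_iy)$ be the primitive integer form of $\xi=\xi_1$, and
write $\Delta=\Delta(\xi)$. Let $\alpha=p/q$ be in lowest terms with $q>0$.
Put
$$
\lambda_i:=p-\xi_iq,\qquad m:=F(p,q)=a\lambda_1\cdots\lambda_d\ne0 .
$$
Choose $r,s\in\ZZ$ with $ps-qr=1$. The polynomial $G(X):=F(pX-r,qX-s)$ is
primitive, with leading coefficient $m$ and discriminant $\Delta$. Its roots
are $\rho_i=(r-\xi_is)/\lambda_i$. The numbers $x_i:=m\rho_i$ are conjugate
algebraic integers, and
\begin{equation}\label{diff}
x_i-x_j=\frac mq\Big(\frac1{\lambda_j}-\frac1{\lambda_i}\Big),\qquad
\prod_{i<j}(x_i-x_j)^2=m^{(d-1)(d-2)}\Delta .
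\end{equation}
So the $x_i$ represent the point $P=P(\xi,\alpha)\in U$, and the product $R$
of the primes dividing $m\Delta$ is admissible for $P$.

For each prime $\ell$, extend the valuation $v_\ell$ to $\overline\QQ$ and
put $g_\ell:=\min_{i\ne j}v_\ell(x_i-x_j)\ge0$. By~\eqref{diff}, $g_\ell=0$
for $\ell\nmid R$. The set of differences $x_i-x_j$ is Galois invariant,
therefore
\begin{equation}\label{height}
h(P)=\log\max_{i,j}|x_i-x_j|-\sum_{\ell\mid R}g_\ell\log\ell+O(1).
\end{equation}

\begin{lemma}\label{lem7}
For every prime $\ell\mid R$ one has $g_\ell+1\le v_\ell(m\Delta)$.
\end{lemma}

\begin{proof}
Write $b=v_\ell(m)$ and $c=v_\ell(\Delta)$, so that $b+c\ge1$.

Let $c=0$. Then $G$, viewed as a binary form, has distinct zeros modulo
$\ell$. Hence one root $\rho_i$ has valuation $-b<0$ and the others are
integral. So one $x_i$ is a unit and the others are not, which gives
$g_\ell=0$.

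Let $(b,c)=(0,1)$. The discriminant of $\ZZ[x_1]$ then has valuation $1$, so
this order is maximal at $\ell$. If $g_\ell>0$, the minimal polynomial of
$x_1$ is a power of a linear polynomial modulo $\ell$. Then $\ell$ is
totally ramified and $c\ge d-1\ge2$, a contradiction. So again $g_\ell=0$.

In the remaining cases, either $c\ge2$, or $c=1$ and $b\ge1$.
By~\eqref{diff} we have $d(d-1)g_\ell\le(d-1)(d-2)b+c$. Therefore
$$
b+c-g_\ell\ge\frac{2b}d+c\Big(1-\frac1{d(d-1)}\Big)\ge1 .
$$
\end{proof}

{\bf Proof of Theorem~\ref{th3}.} If $|\lambda_j|<2|\lambda_1|$ for all $j$,
then $1\le|m|\le H(\xi)|2\lambda_1|^d$. In that case
$|\xi-\alpha|\gg H(\xi)^{-1/d}q^{-1}$, which is stronger than~\eqref{upper}.
Otherwise~\eqref{diff} gives
$$
\max_{i,j}|x_i-x_j|\ge\frac{|m|}{2q|\lambda_1|}=\frac{|m|}{2q^2|\xi-\alpha|}.
$$

Suppose that $P$ lies outside the set $Z$ of Lemma~\ref{lem6}, or on the
given curve. Then~\eqref{hR},~\eqref{height} and Lemma~\ref{lem7} yield
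$\max|x_i-x_j|\ll|m\Delta|^{1+\epsilon}$. Hence
$$
|\xi-\alpha|\gg\frac1{q^2|\Delta|^{1+\epsilon}|m|^\epsilon}.
$$
We have $|\Delta|\ll H(\xi)^{2d-2}$ and $|m|\ll H(\xi)H(\alpha)^d$. After
renaming $\epsilon$, this is~\eqref{upper}. For $d\le4$ the set $Z$ is a
finite union of curves and points, so all pairs are covered.\qed

{\bf Proof of Corollary~\ref{cor}.} The pairs from Section~\ref{sec_q}
satisfy $H(\xi)\asymp\mu^2$, $H(\alpha)\ll\mu^5$ and
$|\xi-\alpha|\asymp\mu^{-22}$. So every $(u,v)\in D_{4,1}$ satisfies
$2u+5v\ge22$.

Conversely, the set $D_{4,1}$ is convex and is preserved when $u$ increases.
It contains $(1,4)$ by Liouville's inequality. By Theorem~\ref{th3} it
contains $(6+\epsilon,2+\epsilon)$ for every $\epsilon>0$. The line through
$(1,4)$ and $(6,2)$ is $2u+5v=22$, and the corollary follows.\qed

\end{document}
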